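\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\tG}{\tilde G}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title[Finite simple images of bounded rank]{The finite simple images of bounded rank of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F10; Secondary 20D06, 20G15}

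\begin{abstract}
Bridson, Evans, Liebeck and Segal asked for which collections of finite simple groups one can decide whether a finitely presented group has an image in the collection. We give a necessary and sufficient condition. For each $r$ we obtain an algorithm that describes all the simple images of rank at most $r$ of a finitely presented group, even when there are infinitely many, by congruence and Chebotarev conditions. This includes the simple groups of types $^2\!A_n$, $^2\!D_n$ and $^2\!E_6$, which their algorithm does not separate from their extensions by diagonal automorphisms. Conversely, every description of this form is realised by a finitely presented group. It follows that the problem is decidable for a collection if and only if the ranks are bounded and the field sizes satisfy an explicit arithmetic condition.
\end{abstract}

\maketitle

\section{Introduction}

Bridson and Wilton \cite{BW} proved that the existence of a nontrivial finite image of a finitely presented group is undecidable. For images of types $A_1$ and $A_2$, by contrast, there are algorithms due to Plesken and Fabia\'nska \cite{PF} and Jambor \cite{J,J2}. This led Bridson, Evans, Liebeck and Segal \cite{BELS} to ask for which collections of finite simple groups the images can be found algorithmically.

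They showed that no algorithm exists for a collection of unbounded rank \cite[Theorem 1]{BELS}. For a fixed Lie type $^d\!X$, they gave an algorithm that decides whether there are infinitely many images of that type, and lists them if not \cite[Theorem 2]{BELS}. Three matters remained. For the types $^2\!A_n$, $^2\!D_n$ and $^2\!E_6$, their algorithm detects the groups lying between $^d\!X(q)$ and its group of inner and diagonal automorphisms; it settles the question for the simple groups when the input is perfect, and \cite[Section 5]{BELS} shows that the distinction is a real one. Next, when there are infinitely many images, it does not say which they are. Finally, the question itself remained open for general collections of bounded rank. We settle all three here. Throughout, finite simple groups are non-abelian and are taken up to isomorphism.

We need some notation. Let $X$ be a connected Dynkin diagram, and let $\pi:\tG\to G$ be the isogeny from the simply connected to the adjoint Chevalley group of type $X$. Let $Z$ be the centre of $\tG(\bar\Q)$, and $A$ the group of graph automorphisms, of order $1$, $2$ or $6$. For a prime $p$, let $\varphi$ be the Frobenius map $x\mapsto x^p$ and put $\Phi_p=A\times\la\varphi\ra$. In the \emph{special} cases $(X,p)=(B_2,2)$, $(G_2,3)$, $(F_4,2)$, put instead $\Phi_p=\la\tau\ra$, where $\tau$ is the isogeny with $\tau^2=\varphi$. The group $\Phi_p$ acts on $\tG(\bar\F_p)$ and $G(\bar\F_p)$. Write $q_F=p^e$ for $F=\sigma\varphi^e$ with $\sigma\in A$, and $q_F=p^{m/2}$ for $F=\tau^m$. When $q_F>1$, set
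\[
S(F)=\pi(\tG^F).
\]
This group is simple if $q_F>3$. Thus $S(\sigma\varphi^e)={}^d\!X(p^e)$, where $d$ is the order of $\sigma$, and the odd powers of $\tau$ give the Suzuki and Ree groups.

\vspace{2mm}
\noindent{\bf Definition } A \emph{basic set of type $X$} is a set of one of the following three kinds. Here $N\ge3$ is an integer. In (b) and (c), $L$ is a finite Galois extension of $\Q$, and $N$ is at least as large as $|Z|$ and every prime that ramifies in $L$.
\begin{itemize}
\item[(a)] Given a prime $p$ and a subgroup $J$ of finite index in $\Phi_p$: the set of all $S(F)$ with $F\in J$ and $q_F>N$.
\item[(b)] Given a subgroup $J\le\Gal(L/\Q)\times A$: the set of all $S(\sigma\varphi^e)$, in characteristics $p>N$, such that $e\ge1$ and $(\gamma^e,\sigma)\in J$ for the Frobenius element $\gamma$ of some prime of $L$ above $p$.
\item[(c)] Suppose $Z\le\tG(L)$. Let $K$ be a subfield of $L$, let $\chi:\Gal(L/K)\to A$ be a homomorphism, and let $c:\Gal(L/K)\to Z^m$ be a cocycle for the action $j*z=\chi(j)(j(z))$. Given these: the set of all $S(\chi(j)\varphi^e)$, in characteristics $p>N$, such that $j$ is a Frobenius element at a prime of $K$ of norm $p^e$, and
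\begin{equation}\label{fix}
c(j)\,(j*z)=z\quad\hbox{for some }z\in Z^m.
\end{equation}
\end{itemize}

\noindent For example, when $X=A_1$ these are sets of groups $\PSL_2(q)$. In (a), $q$ runs over the large powers of a fixed prime power. In (b), $\F_q$ is required to contain a residue field of a given number field. In (c), $\F_q$ is required to be a residue field of a given number field in which certain given elements are squares.

Let $\cS_r$ consist of the simple groups of Lie type with $X$ of rank at most $r$, the alternating groups of degree at most $r$, the sporadic groups and the Tits group. A \emph{basic subset} of $\cS_r$ is a singleton, or a basic set whose type has rank at most $r$. It is specified by a finite amount of data. For a group $\Gamma$, let $\im_r(\Gamma)$ be the set of members of $\cS_r$ that are images of $\Gamma$.

\begin{theorem}\label{main}
Fix $r$. There is an algorithm that, given a finite presentation of a group $\Gamma$, expresses $\im_r(\Gamma)$ as a finite union of basic subsets of $\cS_r$.
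\end{theorem}

In particular, the diagonal automorphisms can be removed from \cite[Theorem 2]{BELS}.

\begin{corollary}\label{types}
For every Lie type $^d\!X$ there is an algorithm that decides whether a finitely presented group has infinitely many simple images $^d\!X(q)$, and lists them if it does not. Also, for every $r$ there is an algorithm that decides whether two finitely presented groups have the same images in $\cS_r$.
\end{corollary}

The description in Theorem \ref{main} is best possible.

\begin{theorem}\label{real}
Every finite union of basic subsets of $\cS_r$ is equal to $\im_r(\Gamma)$ for some finitely presented group $\Gamma$. A presentation of such a group can be computed.
\end{theorem}

These two theorems give the answer to the question of \cite{BELS}.

\begin{theorem}\label{crit}
Let $\cF$ be any set of finite simple groups. The following are equivalent:
\begin{itemize}
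\item[(i)] there is an algorithm that decides whether a finitely presented group has an image in $\cF$;
\item[(ii)] $\cF\subseteq\cS_r$ for some $r$, and there is an algorithm that decides whether a basic subset of $\cS_r$ contains a member of $\cF$.
\end{itemize}
The same holds with ``infinitely many images'' in {\rm(i)} and ``infinitely many members'' in {\rm(ii)}.
\end{theorem}

\noindent{\bf Remarks }
1. Condition (ii) concerns only the types and field sizes in $\cF$. We make it explicit in two cases in Section \ref{last}, where we also exhibit a computable set of groups $\PSL_2(2^e)$ for which both problems are undecidable.

\noindent 2. The rank bound $r$ is fixed in advance, as the type is in \cite{BELS}, and we do not claim that the algorithms are practical. Theorem \ref{real} makes no assertion about images outside $\cS_r$.

\noindent 3. The proof of Theorem \ref{main} builds on the idea, used in \cite{BELS}, of counting conjugacy classes of sufficiently general tuples satisfying the relations. The contrast between rigid and non-rigid representations, with its effect on the field sizes of simple images, is due to Larsen, Lubotzky and Marion \cite{LLM}. For generation by points of a subvariety see also \cite{GLLS}. Our use of strata is in the spirit of Galois stratification \cite{FJ}. Theorem \ref{real} is akin to the universality theorems for character varieties in \cite{KM,Ra}, and, like \cite{Ra}, uses elementary groups over finitely generated rings.

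\section{Proof of Theorem \ref{main}}\label{sec2}

We fix a type $X$; constants depending only on $X$ are built into the algorithm. We use freely the standard facts about the groups $S(F)$ in \cite[Chapter 2]{GLS}, and the effective elimination theory in \cite{FJ}.

\subsection{Generic tuples}

Regard $G$ as a matrix group via the adjoint representation, and let $k$ be an algebraically closed field. Call a subset of $G(k)$ \emph{$D$-dense} if every polynomial of degree at most $D$ in the matrix entries that vanishes on it vanishes on $G(k)$. Such a set has more than $D$ elements.

For a tuple $g\in G(k)^s$, the spaces of such polynomials vanishing on successive balls of $\la g\ra$ decrease strictly until they stabilise. So $\la g\ra$ is $D$-dense if and only if its ball of a certain radius, depending only on $D$ and $X$, is $D$-dense. This is a first-order condition on $g$, the same for all $k$. It is also Zariski open, being a condition of maximal rank.

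We use two known results, in the following form. The first is a consequence of the theorem of Larsen and Pink \cite[Theorem 0.5]{LP}, of which there is an explicit version in \cite{BD}. The second follows from \cite[Proposition 5.4]{BGGT}.

\begin{thm}\label{dense}
\begin{itemize}
\item[(i)] There is a $D$ such that, for every $p$, each finite $D$-dense subgroup of $G(\bar\F_p)$ has a conjugate lying between $[G^F,G^F]$ and $G^F$, for some $F\in\Phi_p$ with $q_F>1$.
\item[(ii)] For each $D$ there is a $q_0$ such that $S(F)$ is $D$-dense whenever $q_F>q_0$.
\end{itemize}
\end{thm}

Fix $D$ as in (i), larger than all the orders $|G^F|$ with $1<q_F\le3$, and a corresponding $q_0\ge3$. Call $g$ \emph{generic} if $\la g\ra$ is $D$-dense and, in the special cases, so is $\la\tau(g)\ra$. The set of generic tuples is open and is invariant under conjugation, under $A$, and in characteristic $p$ under $\Phi_p$.

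\begin{lemma}\label{stab}
Let $g\in G(k)^s$ be generic.
\begin{itemize}
\item[(i)] No nontrivial element of $G(k)\rtimes A$ fixes $g$.
\item[(ii)] If $k=\bar\F_p$, the stabiliser in $\Phi_p$ of the conjugacy class of $g$ is $\la F\ra$ for some $F$ with $q_F>3$, and a conjugate of $\la g\ra$ lies between $S(F)$ and $G^F$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The differential of an element fixing $g$ commutes with the linear span of $\la g\ra$, which contains $G(k)$. Hence the element acts trivially on $G(k)$.

(ii) After conjugating we have $[G^F,G^F]\le\la g\ra\le G^F$ for some $F$. The choice of $D$ gives $q_F>3$, so $[G^F,G^F]=S(F)$. Let $\omega\in\Phi_p$ stabilise the class of $g$. Multiplying by a power of $F$, we may assume $1\le q_\omega<q_F$. The product of $\omega$ with some inner automorphism fixes $g$. If $q_\omega>1$, the Lang--Steinberg theorem shows that $S(F)$ embeds in $G^\omega$. This is impossible, since their Sylow $p$-subgroups have orders $q_F^\nu$ and $q_\omega^\nu$, where $\nu$ is the number of positive roots. So $\omega\in A$, and $\omega=1$ by (i).
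\end{proof}

\subsection{Counting fixed points}

We need an effective Lang--Weil estimate that includes the Suzuki and Ree cases.

\begin{lemma}\label{LW}
Let $W$ be a subset of dimension $d$ of $G^s$ or $\tG^s$ over $\bar\F_p$, given as the difference of two closed sets. There is a constant $b$, computable from $s$ and the number and degrees of the defining equations, with the following property. If $F\in\Phi_p$ stabilises $W$ and $q=q_F>3$, then $|W^F|\le bq^d$. If moreover $W$ is irreducible, then $|W^F|\ge q^d-bq^{d-1/2}$.
\end{lemma}

\begin{proof}
We first check that
\[
|W^F|=\sum_i(-1)^i\operatorname{Tr}\bigl(F,H^i_c(W,\Q_\ell)\bigr).
\]
For $F=\sigma\varphi^e$ this is Grothendieck's formula. Otherwise $F=\tau\varphi^n$ with $n\ge1$, and we use the following case of Varshavsky's theorem \cite[Theorem 1.2.2(c)]{V}. If $f$ is an endomorphism of a proper scheme over $\F_p$ and $n\ge1$, then the trace of $f\varphi^n$ on the cohomology of an equivariant constructible sheaf is the sum of its traces on the stalks at the fixed points.

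Let $P$ be a projective closure of the ambient variety, and embed the latter in $P\times P$ by $x\mapsto(x,\tau(x))$. Then $\tau$ is the restriction of the bijective endomorphism $f(x,y)=(y,\varphi(x))$ of $P\times P$. Applying the theorem to the constant sheaf on $W$, extended by zero, gives the formula.

A power of $F$ is a standard Frobenius map. So by \cite[Corollaire 3.3.4]{De}, the eigenvalues of $F$ on $H^i_c$ have absolute value at most $q^{i/2}$. If $W$ is irreducible, $H^{2d}_c$ is one-dimensional and $F$ acts on it by its degree $q^d$. It remains to take for $b$ a bound on $\sum_i\dim H^i_c$. Katz \cite[Theorem 1]{Ka} gives an explicit bound for closed subsets of affine space in terms of the ambient dimension and the number and degrees of the equations, and the excision sequence extends it to differences.
\end{proof}

\subsection{Strata}

Let $\Gamma$ be given by a finite presentation on $s$ generators. Over $k=\bar\Q$ or $\bar\F_p$, define
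\[
Y=\{g\in\tG^s:\ \pi(g)\hbox{ is generic and satisfies the relations of }\Gamma\}.
\]
This set is locally closed. The group $G$ acts on it by conjugation, freely by Lemma \ref{stab}(i). Also $Z^s$ acts on it by translation, where in characteristic $p$ we read $Z$ as the centre of $\tG(\bar\F_p)$.

\begin{lemma}\label{test}
Let $F\in\Phi_p$ with $q_F>q_0$. Then $S(F)$ is an image of $\Gamma$ if and only if there is a $G$-orbit $C\subseteq Y$ such that
\begin{equation}\label{good}
F(C)=C,\quad\hbox{and the stabiliser of $\pi(C)$ in $\Phi_p$ is $\la F\ra$.}
\end{equation}
\end{lemma}

\begin{proof}
Given an epimorphism, lift the images of the generators to a tuple $g$ in $\tG^F$. Then $g\in Y$ by Theorem \ref{dense}(ii), and its orbit $C$ is $F$-stable. Let $F_1$ be the generator of the stabiliser of $\pi(C)$ given by Lemma \ref{stab}(ii). Then $F$ is a power of $F_1$, and comparing Sylow $p$-subgroups gives $q_F=q_{F_1}$. So $F=F_1$.

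Conversely, if (\ref{good}) holds then $C$ contains an $F$-fixed tuple $g$, by the Lang--Steinberg theorem. Thus $\la\pi(g)\ra\le S(F)$, and equality holds by Lemma \ref{stab}(ii).
\end{proof}

By a \emph{stratification} we mean a finite set $\cW$ of irreducible closed $G$-invariant subsets of $Y$, called \emph{strata}, such that:
\begin{itemize}
\item $Y$, and the intersection of any two strata, are unions of strata;
\item $\cW$ is permuted by $Z^s$, and by $\Phi_p$ or $\Gal(\bar\Q/\Q)\times A$, according to the characteristic.
\end{itemize}
To compute one, start with the irreducible components of $Y$ and repeatedly add the components of pairwise intersections. This process stops because dimensions drop. The sets obtained are $G$-invariant because $G$ is connected, and the collection is preserved by every homeomorphism of $Y$.

Call a stratum \emph{rigid} if its dimension is $\dim G$; it is then a single orbit. Every orbit lies in a unique smallest stratum. Hence
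\begin{equation}\label{alt}
\hbox{an $F$-stable orbit is a rigid stratum, or lies in an $F$-stable non-rigid stratum.}
\end{equation}

\begin{lemma}\label{nonrigid}
Let $\cW$ be a stratification over $\bar\F_p$. There is a number $N_1$, computable from bounds on the equations defining the strata and their images under $\pi$, such that $S(F)$ is an image of $\Gamma$ whenever $q_F>N_1$ and $F$ stabilises a non-rigid stratum.
\end{lemma}

\begin{proof}
Let $W$ be such a stratum, and put $\delta=\dim W-\dim G\ge1$ and $q=q_F$. The positive constants $b_i$ below are computable from the stated data. Since $G$ is connected and acts freely, each $F$-stable orbit has exactly $|G^F|$ fixed points, and $|G^F|$ is within a constant factor of $q^{\dim G}$. By Lemma \ref{LW}, $W$ therefore contains at least $b_1q^\delta$ orbits stable under $F$, once $q>b_2$.

Suppose such an orbit $C$ fails (\ref{good}). By Lemma \ref{stab}(ii), $\pi(C)$ is stable under some $F_0\in\Phi_p$ with $3<q_{F_0}\le q^{1/2}$. There are at most $6\log_2q$ such elements $F_0$. Let $\hat W$ be the union of the images under $\pi$ of the strata of dimension at most $\dim W$. This set is $\Phi_p$-stable and contains $\pi(C)$. By Lemma \ref{LW}, it contains at most $b_3q_{F_0}^{\delta}$ orbits stable under $F_0$, and each of these is the image of at most $|Z|^s$ orbits in $Y$.

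So at most $b_4q^{\delta/2}\log q$ of the $F$-stable orbits in $W$ fail (\ref{good}). This is less than $b_1q^\delta$ beyond a computable bound, and Lemma \ref{test} applies.
\end{proof}

\subsection{Deduction of Theorem \ref{main}}

We can test whether any given finite group is an image of $\Gamma$. So it suffices to treat one type $X$, and we may set aside a computable finite set of groups.

\emph{Large characteristics.} Compute a stratification $\cW$ over $\bar\Q$, and a Galois number field $L$ with $Z\le\tG(L)$ over which all strata are defined. Choose equations over $\cO_L$ for the strata, compatibly with the action of $\Gal(L/\Q)$, and also for their images under $\pi$. For a ring homomorphism $\psi:\cO_L\to\bar\F_p$, let $W_\psi$ be the subset of $Y$ over $\bar\F_p$ defined by the reduced equations of $W$.

Consider the assertion that these sets are distinct, irreducible and $G$-invariant, that they have the same dimensions, intersections and actions of $Z^s$ and $A$ as in characteristic zero, that they cover $Y$, and that their images are defined by the chosen equations. This is a first-order statement about the coefficients. (A closed set of degree at most $n$ is reducible exactly when it is killed by a product of two polynomials of degree at most $n$, neither of which kills it.) By effective quantifier elimination for algebraically closed fields, it holds for all $p>N$, for some computable $N$.

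If $\gamma$ is the Frobenius element of $\ker\psi$, then
\begin{equation}\label{frob}
\sigma\varphi^e(W_\psi)=\bigl((\gamma^e,\sigma)W\bigr)_\psi .
\end{equation}
So the $W_\psi$ form a stratification, with equations bounded independently of $\psi$. Enlarge $N$ so that it exceeds $q_0$, $|Z|$, the primes ramified in $L$, and the resulting uniform value of $N_1$.

Let $W\in\cW$ be non-rigid, with stabiliser $J$ in $\Gal(L/\Q)\times A$. By (\ref{frob}), the groups $S(F)$ for which $p>N$ and $F$ stabilises some $W_\psi$ form the basic set of kind (b) given by $L$, $J$ and $N$. By Lemma \ref{nonrigid}, all of them are images of $\Gamma$.

Now let $W$ be rigid. By Lemma \ref{stab}(i), the translates $zW$ with $z\in Z^s$ are distinct, and the stabiliser of $\pi(W)$ in $\Gal(L/\Q)\times A$ meets $A$ trivially. This stabiliser is therefore the graph of a homomorphism $\chi:\Gal(L/K)\to A$, for some subfield $K$. It permutes the translates of $W$. The rule $(j,\chi(j))W=c(j)W$ defines a cocycle $c$ with values in $Z^s$, and
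\[
(j,\chi(j))(zW)=c(j)(j*z)W .
\]
By (\ref{frob}), the stabiliser of $\pi(W_\psi)$ in $\Phi_p$ is generated by $F=\chi(j)\varphi^e$, where $e$ is the least positive integer with $j=\gamma^e\in\Gal(L/K)$. Here $p^e$ is the norm of the prime of $K$ below $\ker\psi$, and $j$ is a Frobenius element at that prime. Moreover, $F$ stabilises a translate of $W_\psi$ if and only if (\ref{fix}) holds. So the groups $S(F)$ for which (\ref{good}) holds with $C$ a translate of some $W_\psi$ form the basic set of kind (c) given by $L$, $K$, $\chi$, $c$ and $N$.

By Lemma \ref{test} and (\ref{alt}), the union of these finitely many basic sets is precisely the set of images $S(F)$ of type $X$ in characteristics $p>N$.

\emph{Small characteristics.} For each $p\le N$, compute a stratification over $\bar\F_p$ and the action of $\Phi_p$ on it. A rigid stratum satisfies (\ref{good}) for at most one $F$ with $q_F>1$, which can be read off from this action. Choose $N_p$ greater than $q_0$, $N_1$ and these values of $q_F$. By Lemmas \ref{test} and \ref{nonrigid} and (\ref{alt}), a group $S(F)$ with $q_F>N_p$ is an image of $\Gamma$ if and only if $F$ lies in the stabiliser of a non-rigid stratum. These groups form a finite union of basic sets of kind (a). The finitely many groups with $q_F\le N_p$ are tested directly. \qed

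\subsection{Deduction of Corollary \ref{types}}

The corollary is immediate from Theorem \ref{main} and the next lemma.

\begin{lemma}\label{boole}
Given a Boolean combination of basic subsets of $\cS_r$ and of families of fixed Lie type, one can decide whether it is finite, and list it if so.
\end{lemma}

\begin{proof}
Let $L$ be the compositum of the number fields that occur. Choose $N\ge9$ greater than all the bounds and primes that occur, and than the field sizes of the singletons. Membership of any single group can be decided, so we need only consider groups $S(F)$ with $q_F>N$. Such a group determines $X$, $p$ and the conjugacy class of $F$, apart from the isomorphisms $B_n(2^e)\cong C_n(2^e)$, which we take into account.

For $p>N$, membership of $S(\sigma\varphi^e)$ depends only on $X$, $\sigma$, $e$ and the Frobenius class of $p$ in $\Gal(L/\Q)$. For $e>[L:\Q]$ it is periodic in $e$ with period $[L:\Q]$. By Chebotarev's theorem, every class occurs for infinitely many $p$. So a finite check shows that these characteristics contribute either nothing or infinitely many groups. For each $p\le N$, membership is eventually periodic in the exponent of $\varphi$ or $\tau$, with computable threshold and period, and another finite check completes the proof.
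\end{proof}

\section{Proof of Theorem \ref{real}}

For a basic set $\cB=\cB(N)$ of kind (a), (b) or (c), write $\cB(N')$ for the set with the same data and $N$ replaced by $N'$. The main step is the following.

\begin{prop}\label{sandwich}
If the type of $\cB$ has rank at most $r$, there are a finitely generated group $\Lambda$ and $N'\ge N$ such that $\cB(N')\subseteq\im_r(\Lambda)\subseteq\cB(N)$.
\end{prop}

We shall construct an increasing chain of finitely generated groups whose union contains a simple group over an infinite field, and show that a late enough member of the chain will do. Finite generation suffices, by the next lemma.

\begin{lemma}\label{fp}
For every finitely generated group $\Lambda$ there is a finitely presented group $\Gamma$ with $\im_r(\Gamma)=\im_r(\Lambda)$.
\end{lemma}

\begin{proof}
There is an $n$ such that every member of $\cS_r$ embeds in $\mathrm{GL}_n$ over some field. The relators of $\Lambda$, on $s$ generators say, define an ideal in the Noetherian ring $\Z[\mathrm{GL}_n^s]$. Finitely many of them define the same ideal. The group $\Gamma$ that they present has the same representations of degree $n$ as $\Lambda$, over every field.
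\end{proof}

\subsection{A chain of groups}

Let $T$ and $\tilde T$ be the standard maximal tori of $G$ and $\tG$, and $U^\pm$ the standard opposite maximal unipotent subgroups of $G$. Call $\cB$ \emph{exceptional} if it is of kind (a), $(X,p)$ is special, and $J=\la\tau^l\ra$ with $l$ odd. Otherwise call it \emph{ordinary}. In each case we define a finitely generated domain $R$ with fraction field $M$, a subring $R_0$, a subgroup $H\le G(M)$, and elements $t(f)\in H\cap T(M)$ for $0\ne f\in R_0$.

\emph{Ordinary sets.} We start from a finite group $J$ acting faithfully on a domain $R$, and a homomorphism $\chi:J\to A$.
\begin{itemize}
\item In kind (b), $J$ is as given, $\chi$ is the projection to $A$, and $R=\cO_L[x_\sigma:\sigma\in A]$. An element $j$ acts on $\cO_L$ by its first component and sends $x_\sigma$ to $x_{\chi(j)\sigma}$.
\item In kind (a) we have $J\le A\times\la\varphi\ra$. Choose $n\ge1$ with $\varphi^n\in J$, put $L=\cO_L=\F_{p^n}$, and replace $J$ by its image in $\Gal(L/\F_p)\times A$. Then proceed as in kind (b).
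\item In kind (c), take $J=\Gal(L/K)$, the given $\chi$, and $R=\cO_L$.
\end{itemize}
Let $J$ act on $G(M)$ and $\tG(M)$ by $j*g=\chi(j)(j(g))$, and let $H$ be the fixed subgroup in $G(M)$. It is the group of rational points of a quasi-split adjoint group over the infinite field $M^J$.

In kind (c), write $c=(c_1,\dots,c_m)$. Since $A$ permutes a basis of the cocharacters of $\tilde T$, Shapiro's lemma and Hilbert's Theorem 90 give $H^1(J,\tilde T(L))=1$. So there are $\tilde t_i\in\tilde T(L)$ with
\begin{equation}\label{h90}
j*\tilde t_i=\tilde t_i\,c_i(j)\qquad(j\in J).
\end{equation}
Put $t_i=\pi(\tilde t_i)\in H$. In all other cases there are no elements $t_i$.

Now invert a nonzero $J$-invariant element of $R$, chosen so that the following hold: $R$ is a Galois extension of $R_0=R^J$ with group $J$; the ring $R_0$ is generated by a finitely generated group $\Upsilon$ of units; $N!$ is a unit in kinds (b) and (c); and $\tilde t_i\in\tilde T(R)$. Finally put $t(f)=\pi(\lambda(f))$, where $\lambda$ is the sum of the positive coroots. Then $\alpha(t(f))=f^{2\operatorname{ht}\alpha}$ for every root $\alpha$.

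\emph{Exceptional sets.} Put $R=R_0=\F_{p^l}[x^{\pm1},y^{\pm1}]$ and $\Upsilon=\la\F_{p^l}^\times,x,y\ra$. Define an endomorphism $\vartheta$ of $R$, and of $M$, by
\[
\vartheta(x)=y,\qquad\vartheta(y)=x^p,\qquad\vartheta=\varphi^{(l+1)/2}\hbox{ on }\F_{p^l}.
\]
Then $\vartheta^2=\varphi$. Let $H=\{g\in G(M):\tau(g)=\vartheta(g)\}$. Let $t(f)\in T(M)$ take the value $f$ on the short simple roots and $\vartheta(f)$ on the long ones. Then $t(f)\in H$. For each positive root $\alpha$ we have $\alpha(t(f))=f^u\vartheta(f)^v$, with $u,v\ge0$ not both zero.

In both cases let $T_0=t(\Upsilon)$, a finitely generated group. The following hold.
\begin{itemize}
\item[(P1)] We have $\alpha(t(f))\in R$ for all positive $\alpha$. Any nonzero $d\in R$ divides all these elements for a suitable $f$.
\item[(P2)] For each root $\alpha$, $R$ is a finitely generated module over $\Z[\alpha(T_0)]$.
\end{itemize}
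For (P1), take $f$ to be the norm of $d$, or $d\vartheta(d)$, respectively. For (P2), it is enough that $\alpha(T_0)$ contains a nonzero power of each $a\in\Upsilon$. This is clear in the ordinary case. In the exceptional case, $\alpha(t(a^u\vartheta(a)^{-v}))=a^{u^2-pv^2}$.

Put $U_R^\pm=H\cap U^\pm(R)$ and $U_M^\pm=H\cap U^\pm(M)$, and
\[
E=\la U_R^+,U_R^-\ra,\qquad\Omega=\la U_M^+,U_M^-\ra .
\]
The group $\Omega$ is infinite and simple. This is Tits's theorem \cite{T1} in the ordinary case. In the exceptional case $\Omega$ is the Suzuki or Ree group of $(M,\vartheta)$; see \cite{T2,T3} for its simplicity and Bruhat decomposition over imperfect fields. Enumerate the nonzero elements of $R_0$ as $f_1,f_2,\dots$, and define
\[
\Lambda_0=\la E,T_0,t_1,\dots,t_m\ra,\qquad
\Lambda_n=\la\Lambda_0,t(f_1),\dots,t(f_n)\ra,\qquad
\Lambda_\infty=\bigcup_n\Lambda_n .
\]

\begin{lemma}\label{chain}
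\begin{itemize}
\item[(i)] Each $\Lambda_n$ is finitely generated.
\item[(ii)] $\Omega$ is a normal subgroup of $\Lambda_\infty$, with abelian quotient.
\item[(iii)] Every epimorphism $\theta$ from $\Lambda_n$ to a finite simple group $S$ satisfies $\theta(E)=S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Order the positive roots compatibly with height. This gives a normal series of $U^+(R)$ with factors $(R,+)$, on which $T_0$ acts through the roots. The induced factors of $U_R^+$ are $\Z[\alpha(T_0)]$-submodules of $R$, so they are finitely generated modules by (P2). Hence $U_R^+T_0$ is a finitely generated group. The same applies to $U_R^-T_0$.

(ii) By (P1), every element of $U_M^\pm$ is conjugated into $U_R^\pm$ by some $t(f)^{\pm1}$. So $\Omega\le\Lambda_\infty$. The remaining generators lie in the abelian group $H\cap T(M)$, which normalises $\Omega$.

(iii) For $t=t(f_i)$ we have $tU_R^+t^{-1}\le U_R^+$ and $t^{-1}U_R^-t\le U_R^-$. In a finite image these inclusions become equalities. Also $T_0$ and the $t_i$ normalise $U_R^\pm$. So $\theta(E)$ is normal in $S$ with abelian quotient.
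\end{proof}

To prove Proposition \ref{sandwich} we show that
\begin{itemize}
\item[(I)] for each $n$, $\im_r(\Lambda_n)$ contains some $\cB(N')$;
\item[(II)] for some $n$, $\im_r(\Lambda_n)\subseteq\cB(N)$.
\end{itemize}

The proof of (II) begins in the same way in both cases. Suppose it is false, and choose epimorphisms $\theta_n:\Lambda_n\to S_n$ with $S_n\in\cS_r\setminus\cB(N)$. By Lemma \ref{chain}(iii), $\theta_n(\Lambda_0)=S_n$. Fix a non-principal ultrafilter on the indices $n$, to which ``almost all'' will refer. The $\theta_n$ induce a homomorphism $\theta$ from $\Lambda_\infty$ to the ultraproduct of the $S_n$.

If $|S_n|$ is bounded for almost all $n$, then $\theta$ maps $\Lambda_\infty$ onto a finite simple group. This is impossible by Lemma \ref{chain}(ii), since $\Omega$ is infinite and simple. So $|S_n|\to\infty$ along the ultrafilter, and for almost all $n$ we have $S_n=S(F_n)\le G'(k_n)$. Here $G'$ is adjoint of a fixed type $X'$, and $k_n$ is the algebraic closure of a finite field. Thus we have
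\[
\theta:\Lambda_\infty\to G'(k^*),
\]
where $k^*$ is the ultraproduct of the $k_n$.

As $\Lambda_0$ is finitely generated, Theorem \ref{dense}(ii) and \L o\'s's theorem show that $\theta(\Lambda_0)$ is $D$-dense for every $D$. So it is Zariski dense. By Lemma \ref{chain}(ii), $\theta(\Omega)$ is also Zariski dense, and hence $\theta$ is injective on $\Omega$. We obtain a contradiction by showing that $S_n\in\cB(N)$ for almost all $n$.

\subsection{Ordinary sets}

Let $\psi:R[1/f_1\cdots f_n]\to\bar\F_p$ be a ring homomorphism, and write $\psi(R_0)=\F_q$ with $q=p^e$. As $R/R_0$ is Galois, there is a unique $j\in J$ with $\psi\circ j=\varphi^e\circ\psi$. Put $F=\chi(j)\varphi^e$, so that $\psi(j*g)=F(\psi(g))$.

\begin{lemma}\label{reduce}
We have $S(F)\le\psi(\Lambda_n)\le G^F$. In kinds {\rm(a)} and {\rm(b)}, $\psi(\Lambda_n)=S(F)$. In kind {\rm(c)}, this equality holds if and only if {\rm(\ref{fix})} does.
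\end{lemma}

\begin{proof}
The second inclusion is clear. The filtration of $U^\pm(R)$ by height is $J$-stable, and its factors are free $R$-modules $V$ with a semilinear action of $J$. By Galois descent, $H^1(J,V)=0$ and $V^J$ spans $V$. So the factors of $U_R^\pm$ are the modules $V^J$, and $\psi$ maps them onto the corresponding factors of $(U^\pm)^F$. Hence $\psi(U_R^\pm)=(U^\pm)^F$. These two groups generate $S(F)$, so $\psi(E)=S(F)$.

The elements $\psi(t(f))=\pi(\lambda(\psi(f)))$ that occur lie in $S(F)$. Finally, $\psi(t_i)\in S(F)$ if and only if $\psi(\tilde t_iz_i)$ is $F$-fixed for some $z_i\in Z$. By (\ref{h90}) this says that $c_i(j)(j*z_i)=z_i$, because reduction is injective on $Z$ when $p>|Z|$.
\end{proof}

\emph{Proof of {\rm(I)}.} In kind (c), every prime of $L$ of large residue characteristic arises from such a $\psi$, and Lemma \ref{reduce} gives the result.

In kinds (a) and (b), write $R[1/f_1\cdots f_n]=\cO_L[x_\sigma:\sigma\in A][1/h]$ with $h$ a nonzero polynomial. Take a member $S(\chi(j)\varphi^e)$ of $\cB(N')$, with $N'$ large, and put $q=p^e$. By definition there is a homomorphism $\psi:\cO_L\to\bar\F_p$ with $\psi\circ j=\varphi^e\circ\psi$. Since $N'$ is large, $\psi(h)$ is a nonzero polynomial.

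The solutions $\xi$ of the equations $\xi_{\chi(j)\sigma}=\xi_\sigma^q$, for $\sigma\in A$, form an $\F_q$-structure on $\bar\F_p^{|A|}$. The proportion of them at which $\psi(h)$ vanishes is at most $(\deg h)/q$. The sum $\sum_\sigma\xi_\sigma$ is equidistributed in $\F_q$, and at most $2\sqrt q$ elements of $\F_q$ lie in proper subfields. So we may choose $\xi$ such that $\psi(h)(\xi)\ne0$ and $\sum_\sigma\xi_\sigma$ generates $\F_q$.

Extend $\psi$ by $x_\sigma\mapsto\xi_\sigma$. Then $\psi\circ j=\varphi^e\circ\psi$, and $\psi(R_0)=\F_q$ since $\sum_\sigma x_\sigma\in R_0$. By Lemma \ref{reduce}, $\psi(\Lambda_n)=S(\chi(j)\varphi^e)$.

\emph{Proof of {\rm(II)}.} We use the following theorem.

\begin{thm}[Borel--Tits {\cite[Theorem A]{BT}}]
Let $\mathbf H$ be an isotropic absolutely almost simple group over an infinite field $M_0$, and let $\mathbf H^+$ be the subgroup generated by the $M_0$-points of the unipotent radicals of its parabolic $M_0$-subgroups. Let $G'$ be an adjoint simple group over an algebraically closed field $k$. Suppose that $\mathbf H^+\le\Lambda\le\mathbf H(M_0)$, and that $\theta:\Lambda\to G'(k)$ is a homomorphism with $\theta(\mathbf H^+)$ Zariski dense. Then $\theta=\beta\circ\iota$, where $\iota:M_0\to k$ is a field embedding and $\beta$ is an isogeny to $G'$ from the base change of $\mathbf H$ along $\iota$.
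\end{thm}

Apply this with $M_0=M^J$, $\mathbf H^+=\Omega$ and $\Lambda=\Lambda_\infty$, and extend $\iota$ to $M$. We obtain $\theta=\beta\circ\iota$ with $\beta:G\to G'$ an isogeny over $k^*$. As $G$ is adjoint, $\beta$ is injective on points.

The ring $R$ is finitely presented, the group $\Lambda_0\le G(R)$ is finitely generated, and $\beta$ is given by finitely many polynomials. By \L o\'s's theorem, for almost all $n$ there are a ring homomorphism $\psi_n:R\to k_n$ and an injective homomorphism $\beta_n:G(k_n)\to G'(k_n)$ with $\theta_n=\beta_n\circ\psi_n$ on $\Lambda_0$. Hence $S_n\cong\psi_n(\Lambda_0)$.

Let $j$ and $F$ be associated with $\psi_n$ as above. Since $|S_n|\to\infty$, we have $q_F>N$ for almost all $n$, and in kinds (b) and (c) the characteristic exceeds $N$ because $N!$ is a unit in $R$. As $S_n$ is simple, Lemma \ref{reduce} gives $S_n\cong S(F)$, and shows that (\ref{fix}) holds in kind (c). Restricting the equation $\psi_n\circ j=\varphi^e\circ\psi_n$ to $\cO_L$ shows that $j$ acts on $L$ as the $e$th power of the Frobenius element. So $S_n\in\cB(N)$, as required.

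\subsection{Exceptional sets}

Here $\cB(N)$ consists of the groups $S(\tau^m)$ with $l\mid m$ and $p^{m/2}>N$. The elements of $U_M^\pm$ are parametrised by tuples from $M$, through formulae that are polynomials over $\F_p$ in the parameters and their images under $\vartheta$. The same formulae apply to the finite Suzuki and Ree groups; see \cite{T2,T3} and \cite[Section 13.6]{Car}.

\emph{Proof of {\rm(I)}.} We have $\Lambda_n\le G(R[1/h])$ for some nonzero polynomial $h(x,y)$. Let $m$ be a large odd multiple of $l$, and put $Q=p^{(m+1)/2}$. The polynomial $h(x,x^Q)$ is nonzero, of degree at most $Q\deg h$. So there is a nonzero generator $\xi$ of the field $\F_{p^m}$ with $h(\xi,\xi^Q)\ne0$.

Define a surjection $\psi:R[1/h]\to\F_{p^m}$ by $x\mapsto\xi$, $y\mapsto\xi^Q$. Then $\psi\circ\vartheta=\varphi^{(m+1)/2}\circ\psi$ on $R$. For $g\in\Lambda_n$ this gives $\tau(\psi(g))=\tau^{m+1}(\psi(g))$, so $\psi(g)\in G^{\tau^m}=S(\tau^m)$. By the parametrisation, $\psi(E)$ is the whole of $S(\tau^m)$.

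Thus $\im_r(\Lambda_n)$ contains $S(\tau^{l\ell})$ for all large primes $\ell$. By Lemma \ref{fp} and Theorem \ref{main}, $\im_r(\Lambda_n)$ is a finite union of basic subsets. One of these contains infinitely many of the groups $S(\tau^{l\ell})$, so it is of kind (a) for the same $X$ and $p$, with subgroup $\la\tau^{l'}\ra$ say. Then $l'$ divides $l\ell$ for infinitely many primes $\ell$, so $l'\mid l$. This basic subset therefore contains some $\cB(N')$.

\emph{Proof of {\rm(II)}.} The Borel--Tits theorem does not cover $\Omega$, so we identify $G'$ directly. Put $P=U_M^+(T(M)\cap\Omega)$. Let $\bar U$, $\bar T$ and $\bar P=\bar U\bar T$ be the Zariski closures of the images under $\theta$ of $U_M^+$, $T(M)\cap\Omega$ and $P$.

By the Bruhat decomposition, $\Omega$ is a finite union of sets $U_M^+wP$. Hence $\dim G'\le\dim\bar U+\dim\bar P$. As $\bar P$ is soluble, $\dim\bar U$ is at least the number of positive roots of $G'$. Also $\bar U$ has exponent dividing $4$, $9$ or $16$, for $X=B_2$, $G_2$ or $F_4$ respectively. It follows that $k^*$ has characteristic $p$, that $\bar U$ is a maximal unipotent subgroup, and that $\bar P$ is a Borel subgroup. So $\bar T$ contains a maximal torus of $G'$.

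A representative in $\Omega$ of the longest element of the Weyl group inverts $T(M)$, and its image therefore inverts $\bar T$. Thus $-1$ lies in the Weyl group of $X'$. Moreover, a regular unipotent element of $G'$ has order at least the Coxeter number $h'$ of $X'$ \cite[0.4]{Te}, so $h'\le4$, $9$ or $16$ respectively. Now $\theta$ is injective on $\Omega$, and $\Omega$ contains $S(\tau)$. We take the three cases in turn, using \cite{JLPW} for the degrees of projective representations.
\begin{itemize}
\item If $X=B_2$, then $X'$ is $A_1$ or $B_2$. The first is excluded because $U_M^+$ has elements of order $4$.
\item If $X=G_2$, then $\bar U$, like $U_M^+$, has nilpotency class at most $3$. In characteristic $3$ this class is $h'-1$ unless $X'=G_2$. So if $X'\ne G_2$, then $X'$ is $A_1$ or $B_2$. But $S(\tau)$ contains $\PSL_2(8)$, which has no faithful projective representation of degree less than $7$ in characteristic $3$.
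\item If $X=F_4$ and $X'\ne F_4$, then $X'$ is $A_1$, $G_2$, or one of $B_n$, $C_n$, $D_n$ with $n\le8$. So $G'(k^*)$ has a faithful projective representation of degree at most $17$. But $S(\tau)$ contains the Tits group, which has none of degree less than $26$ in characteristic $2$.
\end{itemize}
Hence $X'=X$, and for almost all $n$ we have $S_n=S(\tau^{m_n})\le G(\F_{p^{m_n}})$ with $p^{m_n/2}>N$.

The finite group $S(\tau^l)$ lies in $E$ and $\theta$ is injective on it, so it embeds in $S_n$ for almost all $n$. Let $h_X=4$, $6$ or $12$ be the Coxeter number of $X$. By Zsigmondy's theorem there is a prime modulo which $p$ has order $h_Xl$. It divides $p^{h_Xl/2}+1$, hence $|S(\tau^l)|$, and hence $p^{dm_n}-1$ for some degree $d$ of the Weyl group of $X$. Every such $d$ divides $2h_X$, so $l\mid2m_n$. As $l$ is odd, $l\mid m_n$. Thus $S_n\in\cB(N)$.

This completes the proof of Proposition \ref{sandwich}. \qed

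\subsection{Deduction of Theorem \ref{real}}

Call a subset of $\cS_r$ \emph{realisable} if it is $\im_r(\Gamma)$ for some finitely presented $\Gamma$. Singletons and the empty set are realisable. A finite union of realisable sets is realisable, because $\im_r(\Gamma_1\times\Gamma_2)=\im_r(\Gamma_1)\cup\im_r(\Gamma_2)$.

By Proposition \ref{sandwich} and Lemma \ref{fp}, for every basic set $\cB(N)$ there is a realisable set lying between some $\cB(N')$ and $\cB(N)$. In kinds (a) and (c), the difference $\cB(N)\setminus\cB(N')$ is finite, so $\cB(N)$ is realisable. In kind (b), the difference consists of the members of characteristic $p$ with $N<p\le N'$. These form a finite union of sets of kind (a), given by the subgroups $\{\sigma\varphi^e:(\gamma^e,\sigma)\in J\}$ of $\Phi_p$. So again $\cB(N)$ is realisable.

To compute a presentation realising a given finite union, run through all finite presentations. For each one, Theorem \ref{main} and Lemma \ref{boole} decide whether it is suitable, and we have just shown that some presentation is. \qed

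\section{Proof of Theorem \ref{crit}, and some examples}\label{last}

Suppose (ii) holds. Given $\Gamma$, use Theorem \ref{main} to write $\im_r(\Gamma)$ as a finite union of basic subsets. Then $\Gamma$ has an image in $\cF$, or infinitely many, if and only if one of these subsets contains a member of $\cF$, or infinitely many. So (i) holds.

Suppose (i) holds. If $\cF$ lies in no $\cS_r$, then by the classification of finite simple groups it contains infinitely many alternating groups or classical groups of unbounded dimension. By \cite[Theorem 1]{BELS}, neither version of (i) can hold for such a set. So $\cF\subseteq\cS_r$ for some $r$. Given a basic subset $\cB$, use Theorem \ref{real} to compute a presentation of a group $\Gamma$ with $\im_r(\Gamma)=\cB$. The images of $\Gamma$ in $\cF$ are exactly the members of $\cB\cap\cF$, so the algorithm in (i) answers the question in (ii). \qed

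We finish by working out the criterion for two kinds of collection of rank one.

\begin{corollary}\label{ex}
\begin{itemize}
\item[(i)] Let $I$ be a set of integers greater than $2$, and $\cF=\{\PSL_2(2^e):e\in I\}$. The existence of an image in $\cF$ is decidable if and only if $I$ is computable and one can decide, given $l$ and $n$, whether $I$ contains a multiple of $l$ greater than $n$. The existence of infinitely many is decidable if and only if the set of $l$ that divide infinitely many members of $I$ is computable.
\item[(ii)] Let $P$ be a set of primes greater than $3$, and $\cF=\{\PSL_2(p):p\in P\}$. The existence of infinitely many images in $\cF$ is decidable if and only if one can decide whether a given polynomial in $\Z[x]$ has a root modulo infinitely many primes in $P$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{crit} with $r=1$. In (i), the only basic subsets that can meet $\cF$ are the singletons and the sets $\{\PSL_2(2^e):l\mid e,\ 2^e>N\}$.

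In (ii), only kinds (b) and (c) can have infinite intersection with $\cF$. Such a set contains $\PSL_2(p)$, for large $p$, exactly when $p$ has a prime divisor of degree one in a certain number field. This is the fixed field of $J$ in kind (b), and of $\ker c$ in kind (c). Every number field arises in this way. For large $p$, the condition says that the minimal polynomial of a primitive element has a root modulo $p$, and the case of a general polynomial reduces to that of its irreducible factors.
\end{proof}

For example, let $\ell_n$ be the $n$th prime, and let $I$ consist of the powers $\ell_n^t$, with $t\ge2$, such that the $n$th Turing machine halts within $t$ steps. Then $I$ is computable. It contains a multiple of $\ell_n$ if and only if it contains infinitely many, and this happens exactly when the $n$th machine halts. By Corollary \ref{ex}(i), both problems are undecidable for $\{\PSL_2(2^e):e\in I\}$. So the arithmetic condition in Theorem \ref{crit}(ii) cannot be replaced by computability of $\cF$.

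\begin{thebibliography}{BGGT}

\bibitem[BD]{BD} J. Bajpai and D. Dona, A CFSG-free explicit Jordan's theorem over arbitrary fields, arXiv:2411.11632.

\bibitem[BT]{BT} A. Borel and J. Tits, Homomorphismes ``abstraits'' de groupes alg\'ebriques simples, \emph{Ann. of Math.} {\bf 97} (1973), 499--571.

\bibitem[BGGT]{BGGT} E. Breuillard, B. Green, R. Guralnick and T. Tao, Expansion in finite simple groups of Lie type, \emph{J. Eur. Math. Soc.} {\bf 17} (2015), 1367--1434.

\bibitem[BELS]{BELS} M.R. Bridson, D.M. Evans, M.W. Liebeck and D. Segal, Algorithms determining finite simple images of finitely presented groups, \emph{Invent. Math.} {\bf 218} (2019), 623--648; arXiv:1710.07183, whose numbering we follow.

\bibitem[BW]{BW} M.R. Bridson and H. Wilton, The triviality problem for profinite completions, \emph{Invent. Math.} {\bf 202} (2015), 839--874.

\bibitem[C]{Car} R.W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

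\bibitem[D]{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} {\bf 52} (1980), 137--252.

\bibitem[FJ]{FJ} M.D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[GLLS]{GLLS} R.M. Guralnick, M.W. Liebeck, F. L\"ubeck and A. Shalev, Zero-one generation laws for finite simple groups, arXiv:1810.01737.

\bibitem[J1]{J} S. Jambor, An $L_2$-quotient algorithm for finitely presented groups on arbitrarily many generators, \emph{J. Algebra} {\bf 423} (2015), 1109--1142.

\bibitem[J2]{J2} S. Jambor, \emph{An $L_3$-$U_3$-quotient algorithm for finitely presented groups}, Ph.D. thesis, RWTH Aachen, 2012.

\bibitem[JLPW]{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford Univ. Press, 1995.

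\bibitem[KM]{KM} M. Kapovich and J.J. Millson, On representation varieties of 3-manifold groups, arXiv:1303.2347.

\bibitem[K]{Ka} N.M. Katz, Sums of Betti numbers in arbitrary characteristic, \emph{Finite Fields Appl.} {\bf 7} (2001), 29--44.

\bibitem[LLM]{LLM} M. Larsen, A. Lubotzky and C. Marion, Deformation theory and finite simple quotients of triangle groups I, \emph{J. Eur. Math. Soc.} {\bf 16} (2014), 1349--1375.

\bibitem[LP]{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} {\bf 24} (2011), 1105--1158.

\bibitem[PF]{PF} W. Plesken and A. Fabia\'nska, An $L_2$-quotient algorithm for finitely presented groups, \emph{J. Algebra} {\bf 322} (2009), 914--935.

\bibitem[R]{Ra} I.A. Rapinchuk, On the character varieties of finitely generated groups, arXiv:1308.2692.

\bibitem[Te]{Te} D.M. Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups, \emph{J. Algebra} {\bf 177} (1995), 34--76.

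\bibitem[T1]{T1} J. Tits, Algebraic and abstract simple groups, \emph{Ann. of Math.} {\bf 80} (1964), 313--329.

\bibitem[T2]{T2} J. Tits, Les groupes simples de Suzuki et de Ree, \emph{S\'eminaire Bourbaki} 1960/61, Exp. 210.

\bibitem[T3]{T3} J. Tits, Moufang octagons and the Ree groups of type $^2\!F_4$, \emph{Amer. J. Math.} {\bf 105} (1983), 539--594.

\bibitem[V]{V} Y. Varshavsky, A proof of a generalization of Deligne's conjecture, \emph{Electron. Res. Announc. Amer. Math. Soc.} {\bf 11} (2005), 78--88.

\end{thebibliography}

\end{document}
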